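\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\fin}{fin}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\set}[2]{\left\{#1\mathrel{}\middle|\mathrel{}#2\right\}}
\newcommand{\seq}[2]{\left\langle #1\;|\; #2\right\rangle}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rigidity of zero-dimensional remainders]{A Short Proof of Rigidity for
  \v Cech--Stone Remainders of Zero-Dimensional Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
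  We give a short, self-contained proof of the theorem of Farah and McKenney
  that forcing axioms make all homeomorphisms between \v Cech--Stone remainders
  of locally compact, zero-dimensional Polish spaces trivial. The proof uses the
  Open Coloring Axiom and Baire category. Martin's Axiom is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Write $X^*=\beta X\setminus X$ for the \v Cech--Stone remainder of a locally
compact space $X$. A homeomorphism between closed cocompact subspaces of $X$ and
$Y$ extends to their \v Cech--Stone compactifications, and so induces a
homeomorphism from $X^*$ to $Y^*$. The homeomorphisms obtained in this way are
called \emph{trivial}. Our aim is to give an elementary proof of the following
theorem, in which OCA is Todorcevic's Open Coloring Axiom (stated in
\S\ref{sec:Notation}).

\begin{theorem}\label{main}
  Assume OCA. If $X$ and $Y$ are locally compact, zero-dimensional Polish
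  spaces, then all homeomorphisms from $X^*$ to $Y^*$ are trivial.
\end{theorem}

Farah and McKenney \cite{FM} derived this conclusion from OCA+MA$_{\aleph_1}$.
We know of no earlier derivation from OCA alone. Some hypothesis beyond ZFC is
necessary: under the Continuum Hypothesis, Parovi\v cenko's theorem makes each of
these remainders, if nonempty, a copy of $\omega^*$ (see \cite{vM}).

For $X=Y=\omega$ the conclusion was shown to be consistent by Shelah \cite{Sh}.
It was deduced from the Proper Forcing Axiom (PFA) by Shelah and Stepr\=ans
\cite{ShSt}, from OCA+MA$_{\aleph_1}$ by Veli\v ckovi\'c \cite{Ve:OCA}, and from
OCA by De Bondt, Farah and Vignati \cite{DFV}. Countable spaces were treated in
\cite[\S4]{Fa:AQ}, and \cite{FS} contains another proof of the zero-dimensional
case from PFA. Under OCA+MA$_{\aleph_1}$, Vignati \cite{Vi} removed the
restriction on dimension, and Vignati and Yilmaz \cite{VY} went on to describe
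arbitrary continuous maps between remainders. Both papers rest on lifting
theorems for corona $\mathrm{C}^*$-algebras. See \cite{FGVV} for a survey.

Like its predecessors, our proof first finds many trivial restrictions of a given
homeomorphism and then glues them together. The main saving is in the first step.
Even for $\omega^*$, and in the streamlined treatments \cite{DFV,Fa:Biba}, this
step passes through several kinds of liftings. OCA gives a lifting covered by
countably many Borel functions. A diagonalization and a uniformization theorem
give a Baire-measurable lifting on a smaller set, stabilization makes it
continuous, and a further theorem (cf.\ \cite{Ve:D}) makes it completely
additive. We start from the same coloring, which is Veli\v ckovi\'c's, but we
show that it makes a lifting \emph{uniformly continuous} on countably many sets
with comeager union. Uniformly continuous functions extend to closures. Hence an
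identity which holds on a nonmeager set, however undefinable, holds for the
extensions on an open set, and an exact homomorphism can be read off at once.
The intermediate liftings all disappear.

This argument also applies directly to algebras of clopen sets. Thus there is no
need, as in \cite{FM}, to trivialize copies of $\cP(\omega)/\fin$ one at a time
and then to amalgamate them by another use of OCA and MA$_{\aleph_1}$. For our
single gluing step we adapt the method of \cite{DFV}, which builds on an idea of
Moore \cite{Mo}. Altogether OCA is applied twice, and no forcing notion, cardinal
invariant or earlier lifting theorem is used.

Section~\ref{sec:Notation} fixes notation and translates the problem into Boolean
algebra. Section~\ref{sec:Local} produces the trivial restrictions.
Section~\ref{sec:Gluing} glues them and proves Theorem~\ref{main}.

\section{Notation}\label{sec:Notation}

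Let $E$ be a separable metrizable space, and let $[E]^2=M_0\cup M_1$ be a
partition of its two-element subsets. The partition is \emph{open} if
$\set{(p,q)}{\{p,q\}\in M_0}$ is open in $E^2$, and $H\subseteq E$ is
\emph{$M_i$-homogeneous} if $[H]^2\subseteq M_i$. OCA (\cite{To}) asserts that
whenever an open partition has no uncountable $M_0$-homogeneous set, $E$ is a
countable union of $M_1$-homogeneous sets.

Compact spaces have empty remainders, so from now on $X$ and $Y$ are noncompact,
locally compact, zero-dimensional Polish spaces. As in \cite{FM}, $\cC(X)$ is the
algebra of clopen subsets of $X$ and $\cK(X)$ is the countable ideal of
compact-open sets. The class of $A$ in $\cC(X)/\cK(X)$ is $[A]$, and $A=^*B$
means $[A]=[B]$.

A \emph{decomposition} of $X$ is a partition $\seq{X_n}{n<\omega}$ of $X$ into
nonempty compact-open sets, called \emph{blocks}. Decompositions exist, and a
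compact set meets only finitely many blocks. For $a\subseteq\omega$ we put
$X_a=\bigcup_{n\in a}X_n$. A decomposition identifies $\cC(X)$ with the product
$\prod_n\cC(X_n)$ of countable discrete spaces. In particular, $\cC(X)/\cK(X)$ is
uncountable. The product topology is Polish and makes the Boolean operations
continuous. It has a countable base consisting of the \emph{basic open sets}
\[
  \set{A\in\cC(X)}{A\cap K=A_0}\qquad(A_0,K\in\cK(X),\ A_0\subseteq K).
\]
A function $F:\cC(Y)\to\cC(X)$ is \emph{uniformly continuous} on
$H\subseteq\cC(Y)$ if for each $K\in\cK(X)$ there is $L\in\cK(Y)$ such that
\[
  \forall A,A'\in H\quad
  \bigl(A\cap L=A'\cap L\implies F(A)\cap K=F(A')\cap K\bigr).
\]
In that case $F\rs H$ extends to a continuous map $\overline H\to\cC(X)$.

Let $\varphi:\cC(Y)/\cK(Y)\to\cC(X)/\cK(X)$ be an isomorphism. A \emph{lifting}
of $\varphi$ is any function $F:\cC(Y)\to\cC(X)$ with $[F(A)]=\varphi([A])$ for
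all $A$. We call $\varphi$ \emph{trivial} if it has a lifting of the form
$A\mapsto e^{-1}(A)$, where $e:X\setminus K\to Y\setminus L$ is a homeomorphism
and $K,L$ are compact-open. It is enough that $e$ be continuous.

\begin{lemma}\label{pointmap}
  Suppose $X'\in\cC(X)$, the map $e:X'\to Y$ is continuous, and
  $A\mapsto e^{-1}(A)$ lifts an isomorphism $\varphi$. Then $\varphi$ is trivial,
  as witnessed by a restriction of $e$.
\end{lemma}

\begin{proof}
  The set $X'=e^{-1}(Y)$ is cocompact, and preimages of compact-open sets are
  compact. So $e$ is proper, and therefore closed. Fix a decomposition of $Y$. It
  suffices to show that, outside finitely many blocks, each point of $Y$ has
  exactly one preimage.

  If the open set $Y\setminus e[X']$ meets infinitely many blocks, then it
  contains a noncompact clopen set $A$. Then $\varphi([A])=0$, although $\varphi$
  is injective. Suppose next that there are points $x_n\neq x_n'$, for
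  $n<\omega$, whose images $e(x_n)=e(x_n')$ lie in distinct blocks. Inside the
  preimage of the block of $e(x_n)$, choose a clopen set $W_n$ containing $x_n$
  but not $x_n'$. Then $W=\bigcup_nW_n$ is clopen. For every $A\in\cC(Y)$, the
  set $W\sd e^{-1}(A)$ contains one of $x_n,x_n'$ for each $n$, so it is not
  compact. This contradicts the surjectivity of $\varphi$.
\end{proof}

\section{Trivial restrictions of an isomorphism}\label{sec:Local}

Let $\varphi:\cC(Y)/\cK(Y)\to\cC(X)/\cK(X)$ be an isomorphism with a lifting $F$.
For noncompact $W\in\cC(Y)$, it restricts to an isomorphism
\[
  \varphi\rs W:\cC(W)/\cK(W)\to\cC(F(W))/\cK(F(W)),
\]
which has the lifting $A\mapsto F(A)\cap F(W)$. The goal of this section is the
following.

\begin{theorem}\label{local}
  Assume OCA. For every decomposition $\seq{Y_n}{n<\omega}$ of $Y$ there is an
  infinite $a\subseteq\omega$ such that $\varphi\rs Y_a$ is trivial.
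\end{theorem}

Call a lifting \emph{$\sigma$-uniform} if it is uniformly continuous on each of
countably many sets whose union is comeager in its domain. These sets need not
have the property of Baire. The theorem is immediate from the next two lemmas.

\begin{lemma}\label{uniform}
  Assume OCA. For every decomposition of $Y$ there is an infinite
  $a\subseteq\omega$ such that $\varphi\rs Y_a$ has a $\sigma$-uniform lifting.
\end{lemma}

\begin{lemma}\label{exact}
  An isomorphism with a $\sigma$-uniform lifting is trivial.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{uniform}]
  Reindex the blocks as $Y_t$, for $t\in2^{<\omega}$. For $z\in2^\omega$ put
  $Y^z=\bigcup_nY_{z\rs n}$ and $X^z=F(Y^z)$. We will find $z$ such that
  $A\mapsto F(A)\cap X^z$ is $\sigma$-uniform on $\cC(Y^z)$. Let
  \[
    E=\set{(z,A)}{z\in2^\omega,\ A\in\cC(Y^z)},
  \]
  topologized by identifying $(z,A)$ with
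  $(z,A,X^z,F(A))\in2^\omega\times\cC(Y)\times\cC(X)^2$. Following \cite{Ve:OCA},
  put $\{(z,A),(w,B)\}$ in $M_0$ if
  \begin{enumerate}
    \item $z\neq w$,
    \item $A$ and $B$ agree on $Y^z\cap Y^w$, and
    \item $F(A)$ and $F(B)$ disagree at some point of $X^z\cap X^w$,
  \end{enumerate}
  and in $M_1$ otherwise. When $z\neq w$, the set $Y^z\cap Y^w$ is compact and
  depends only on the longest common initial segment of $z$ and $w$. Hence the
  partition is open.

  Suppose $H\subseteq E$ is $M_0$-homogeneous. By (2), the union $C$ of its
  second coordinates is clopen, and $C\cap Y^z=A$ for all $(z,A)\in H$. Therefore
  \[
    (F(C)\sd F(A))\cap X^z\in\cK(X)\qquad\text{for all }(z,A)\in H.
  \]
  By (3), distinct members of $H$ give distinct elements of $\cK(X)$ here. So $H$
  is countable, and OCA yields $M_1$-homogeneous sets $H_n$ with
  $E=\bigcup_nH_n$.

  Let $H_n^z=\set{A}{(z,A)\in H_n}$. For $n<\omega$ and a basic open set
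  $U\subseteq\cC(Y)$, let
  \[
    Z(n,U)=\set{z\in 2^\omega}{\emptyset\neq U\cap\cC(Y^z)\subseteq
    \overline{H_n^z}}.
  \]
  Choose $z\in2^\omega$ which is not the only element of any of the countably
  many sets
  \[
    \set{w\in Z(n,U)}{K\subseteq X^w}\qquad
    (n<\omega,\ U\text{ basic open},\ K\in\cK(X)).
  \]

  \begin{claim}
    If $z\in Z(n,U)$, then $A\mapsto F(A)\cap X^z$ is uniformly continuous on
    $H_n^z\cap U$.
  \end{claim}

  \begin{proof}
    Let $K\in\cK(X^z)$. By the choice of $z$ there is $w\neq z$ in $Z(n,U)$ with
    $K\subseteq X^w$. Let $L=Y^z\cap Y^w$, and suppose $A,A'\in H_n^z\cap U$
    agree on $L$.

    Write $U=\set{B}{B\cap L_0=A_0}$. Since $U$ meets both $\cC(Y^z)$ and
    $\cC(Y^w)$, we have $A_0\subseteq L$. Thus
    $A\cap L\in U\cap\cC(Y^w)\subseteq\overline{H_n^w}$, and so some
    $B\in H_n^w$ agrees with $A$ and $A'$ on $L$. As $H_n$ is $M_1$-homogeneous
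    and $K\subseteq X^z\cap X^w$,
    \[
      F(A)\cap K=F(B)\cap K=F(A')\cap K.\qedhere
    \]
  \end{proof}

  In the space $\cC(Y^z)=\bigcup_nH_n^z$, the sets in the claim cover the part of
  each $H_n^z$ which lies in the interior of $\overline{H_n^z}$. The rest of
  $H_n^z$ is nowhere dense. So the union of these sets is comeager.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exact}]
  Suppose the lifting $F:\cC(Y)\to\cC(X)$ of $\varphi$ is uniformly continuous on
  each of the sets $H_n$, whose union is comeager. Let
  $G_n:\overline{H_n}\to\cC(X)$ be the continuous extension of $F\rs H_n$. We
  identify sets with their characteristic functions, and compute $+$ and $-$ in
  $\mathbb Z$. A map $\Lambda$ is \emph{additive} if
  $\Lambda(A\cup B)=\Lambda(A)+\Lambda(B)$ whenever $A\cap B=\emptyset$. An
  additive map $\Lambda:\cC(Y)\to\cC(X)$ takes disjoint unions to disjoint
  unions, so it is a Boolean homomorphism into $\cC(\Lambda(Y))$.

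  \begin{claim}\label{additive}
    There is a continuous, additive $\Lambda:\cC(Y)\to\cC(X)$ such that
    $\delta(A)=[F(A)\sd\Lambda(A)]$ is constant on a nonmeager set.
  \end{claim}

  \begin{proof}
    Consider the Polish space of pairs $(A,B)$ of disjoint clopen subsets of $Y$.
    The three maps sending $(A,B)$ to $A$, to $B$ and to $A\cup B$ are continuous
    and open, being products, over the blocks, of surjections between discrete
    spaces. So preimages of meager sets under these maps are meager. Since
    $\cK(X)$ is countable, there are $i,j,k<\omega$, a set $K\in\cK(X)$, and a
    nonmeager set $S$ of pairs $(A,B)$ such that $A\in H_i$, $B\in H_j$,
    $A\cup B\in H_k$, and $F(A)+F(B)=F(A\cup B)$ on $X\setminus K$. By
    continuity,
    \begin{equation}\label{pexider}
      G_i(A)+G_j(B)=G_k(A\cup B)\text{ on }X\setminus K,\quad
      \text{for all }(A,B)\in\overline S.
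    \end{equation}
    Choose a basic open set $U\subseteq\overline S$ such that $S\cap U$ is
    nonmeager. Say $U$ consists of the pairs with $A\cap L=A_0$ and
    $B\cap L=B_0$, where $L\in\cK(Y)$.

    We now use the usual reduction of Pexider's functional equation to Cauchy's.
    For $A\in\cC(Y\setminus L)$ put
    \[
      u(A)=G_i(A_0\cup A)\setminus K,\qquad v(A)=G_j(B_0\cup A)\setminus K.
    \]
    For disjoint $A$ and $B$, the sum $u(A)+v(B)$ depends only on $A\cup B$, by
    \eqref{pexider}. Hence
    \[
      u(A\cup B)-u(A)=v(B)-v(\emptyset)=u(B)-u(\emptyset),
    \]
    which says that $A\mapsto u(A)-u(\emptyset)$ is additive. For every $A$ this
    difference is $\le0$ on $u(\emptyset)$ and $\ge0$ elsewhere. So its absolute
    value $u(A)\sd u(\emptyset)$ is additive too. Define
    \[
      \Lambda(A)=u(A\setminus L)\sd u(\emptyset)\qquad(A\in\cC(Y)).
    \]
    The first coordinates of pairs in $S\cap U$ form a nonmeager set. For $A$ in
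    this set we have $F(A)=G_i(A)=^*u(A\setminus L)$, and so
    $\delta(A)=[u(\emptyset)]$.
  \end{proof}

  \begin{claim}\label{countable}
    The range of $\delta$ is countable.
  \end{claim}

  \begin{proof}
    With respect to $\sd$, the map $\delta$ is a group homomorphism. Its nonempty
    fibers are translates of one another, so by Claim~\ref{additive} they are all
    nonmeager. The fiber over a value $d$ is covered, up to a meager set, by the
    countably many sets
    \[
      \set{A\in H_n}{F(A)\sd\Lambda(A)=W}\qquad(n<\omega,\ [W]=d).
    \]
    The closure of one of them contains a basic open set $O$, and by continuity
    $G_n(A)\sd\Lambda(A)=W$ for all $A\in O$. Thus $d$ is determined by the pair
    $(n,O)$, and there are only countably many such pairs.
  \end{proof}

  \begin{claim}\label{lifts}
    $\Lambda$ is a lifting of $\varphi$.
  \end{claim}

  \begin{proof}
    Suppose $W=F(B)\setminus\Lambda(B)$ is noncompact for some $B\in\cC(Y)$, and
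    let $V\in\cC(W)$. Since $\varphi$ is onto, there is $C$ with $F(C)=^*V$.
    Replacing $C$ by $C\cap B$, we may assume $C\subseteq B$. Then $\Lambda(C)$
    is disjoint from $W$, and so $\delta(C)\wedge[W]=[V]$. There are uncountably
    many classes $[V]$, contrary to Claim~\ref{countable}.

    So $[F(B)]\le[\Lambda(B)]$ for every $B$. Applying this to $Y\setminus B$
    gives
    $[X\setminus F(B)]\le[\Lambda(Y\setminus B)]\le[X\setminus\Lambda(B)]$, which
    is the reverse inequality.
  \end{proof}

  For $x\in\Lambda(Y)$, the family $\set{A}{x\in\Lambda(A)}$ is an ultrafilter of
  $\cC(Y)$. It contains a compact set, because $\Lambda$ is continuous and $Y$ is
  a limit of compact-open sets in $\cC(Y)$. It therefore consists of the clopen
  neighborhoods of a point $e(x)\in Y$. Now $e^{-1}(A)=\Lambda(A)$ for all
  $A\in\cC(Y)$, so $e$ is continuous, and Lemma~\ref{pointmap} applies.
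\end{proof}

\begin{remark}
  Surjectivity is essential in Claim~\ref{lifts}. Let $\cU$ be a nonprincipal
  ultrafilter on $\omega$. Send $A\subseteq\omega$ to $A\times\{0\}$ if
  $A\notin\cU$, and to $(A\times\{0\})\cup(\omega\times\{1\})$ if $A\in\cU$. This
  is a $\sigma$-uniform lifting of an embedding of $\cP(\omega)/\fin$ into
  $\cP(\omega\times2)/\fin$ which no map $\omega\times2\to\omega$ induces. (So
  Theorem~3.1 in the arXiv version of \cite{FM}, stated there for all embeddings,
  needs a further hypothesis. We make no use of it.)
\end{remark}

\section{Gluing families of continuous functions}\label{sec:Gluing}

\begin{theorem}\label{global}
  Assume OCA. Then every isomorphism $\varphi:\cC(Y)/\cK(Y)\to\cC(X)/\cK(X)$ is
  trivial.
\end{theorem}

This implies Theorem~\ref{main}. Indeed, $X^*$ is the Stone space of
$\cC(X)/\cK(X)$, so a homeomorphism $h:X^*\to Y^*$ is dual to such an isomorphism
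$\varphi$. If $e$ witnesses that $\varphi$ is trivial, then $\beta e\rs X^*$ is
also dual to $\varphi$, and hence equals $h$.

For the proof, assume OCA, and fix a lifting $F$ of $\varphi$ and decompositions
of $X$ and $Y$. Let $\cI$ be the family of all $a\subseteq\omega$ for which there
is a continuous map $e_a:X_a\to Y$ such that
\begin{equation}\label{correct}
  e_a^{-1}(A)=^*F(A)\cap X_a\qquad\text{for all }A\in\cC(Y).
\end{equation}
Fix such a map for each $a\in\cI$. Taking $A$ compact shows that $e_a$ is proper.
Clearly $\cI$ is closed under subsets.

\begin{lemma}\label{nonmeager}
  $\cI$ is nonmeager in $\cP(\omega)$.
\end{lemma}

\begin{proof}
  We use the standard argument of Jalali-Naini and Talagrand (see \cite{Ta}).
  Suppose $\cI$ is covered by an increasing sequence of nowhere dense sets $N_k$.
  Recursively choose consecutive nonempty finite intervals $I_k$ which partition
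  $\omega$, and sets $s_k\subseteq I_k$, so that $a\cap I_k=s_k$ implies
  $a\notin N_k$. Then $\cI$ contains no union of the $s_k$ over infinitely many
  $k$, and hence no union of infinitely many $I_k$.

  Apply Theorem~\ref{local} to $\varphi^{-1}$ and the decomposition
  $\seq{X_{I_k}}{k<\omega}$. After discarding finitely many intervals, we obtain
  a union $a$ of infinitely many $I_k$ and a homeomorphism $e$ of $X_a$ onto a
  clopen subset of $Y$, such that $F(e[B])=^*B$ for all $B\in\cC(X_a)$. For
  $A\in\cC(Y)$ we get $e^{-1}(A)=^*F(A\cap e[X_a])=^*F(A)\cap X_a$. So
  $a\in\cI$, a contradiction.
\end{proof}

For $a,b\in\cI$, consider the open set
\[
  D(a,b)=\set{x\in X_a\cap X_b}{e_a(x)\neq e_b(x)}.
\]
Call $\cJ\subseteq\cI$ \emph{uniformly coherent} if there is $N<\omega$ such
that, for all $a,b\in\cJ$, the set $e_a[D(a,b)]$ meets fewer than $N$ blocks of
$Y$. The next lemma is modeled on the dichotomy for partial selectors in
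\cite[Proposition~3.7]{DFV}. Its coloring is adapted from the proofs that OCA
implies OCA$_\infty$ (\cite[\S5]{Mo}) and OCA$^\#$ (\cite[Theorem~3.3]{DFV}), but
neither axiom is needed to follow the argument.

\begin{lemma}\label{coherent}
  $\cI$ is a countable union of uniformly coherent sets.
\end{lemma}

\begin{proof}
  Singletons are uniformly coherent, so we need only cover the infinite members
  of $\cI$. Fix a countable dense set $Q\subseteq X$. A \emph{$j$-test} is a set
  $\tau$ of $2^{j+2}$ triples $(x,V_0,V_1)$ such that
  \begin{itemize}
    \item $x\in Q$, and $V_0,V_1$ are disjoint nonempty compact-open subsets of
      $Y$, each contained in a block;
    \item the sets $V_0$ of distinct triples lie in distinct blocks.
  \end{itemize}
  The set $T_j$ of $j$-tests is countable. For $i<2$, say that $a\in\cI$
  \emph{answers $i$ to $\tau$} if $x\in X_a$ and $e_a(x)\in V_i$ for all
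  $(x,V_0,V_1)\in\tau$. For infinite $a\in\cI$, let
  \[
    E_a=\prod_{j<\omega}\set{(\tau,i)\in T_j\times2}{a\text{ answers $i$ to }\tau}.
  \]
  The range of the proper map $e_a$ meets infinitely many blocks, so every factor
  is nonempty. Thus $E_a$ is a nonempty closed subset of the Polish space
  $\prod_j(T_j\times2)$. Let $E=\bigcup_aE_a$. For distinct $r,r'\in E$, put
  $\{r,r'\}$ in $M_0$ if, at the first coordinate where they differ, they have
  the same test (and so opposite answers). Put it in $M_1$ otherwise. This
  partition is open.

  \begin{claim}
    Every $M_0$-homogeneous set $H\subseteq E$ is countable.
  \end{claim}

  \begin{proof}
    For $r\in H$, the test in $r(j)$ is determined by $r\rs j$. By induction,
    members of $H$ have at most $2^j$ initial segments of length $j$, and at most
    $2^j$ different $j$-tests occur in them. We construct a continuous
    $c:Y\to3$ such that each test occurring in a member of $H$ contains a triple
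    $(x,V_0,V_1)$ with
    \begin{equation}\label{split}
      c[V_0]\cap c[V_1]=\emptyset.
    \end{equation}

    Treat these tests one at a time, in order of increasing $j$. Each step will
    define $c$ on at most two new blocks, with at most two values on each block.
    When we reach a $j$-test, fewer than $2^{j+1}$ steps have been taken, so $c$
    is defined on fewer than $2^{j+2}$ blocks. The test therefore has a triple
    with $V_0\subseteq Y_m$ and $V_1\subseteq Y_l$, where $c$ is not yet defined
    on $Y_m$. If $l=m$, let $c$ be $0$ on $V_0$ and $1$ on $Y_m\setminus V_0$. If
    $l\neq m$, let $c$ be $0$ on $Y_l$ unless it is already defined there, and
    then give it on $Y_m$ a constant value which it does not take on $Y_l$. After
    all the steps, let $c$ be $0$ on the remaining blocks.

    Put $A_k=c^{-1}(k)$ for $k<3$. For each $r\in H$ choose $a$ with $r\in E_a$,
    and record the three sets
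    \[
      e_a^{-1}(A_k)\sd(F(A_k)\cap X_a)\qquad(k<3).
    \]
    They lie in $\cK(X)$ by \eqref{correct}. If $H$ is uncountable, then two
    distinct members $r\in E_a$ and $r'\in E_b$ have the same record, and so
    $c\circ e_a=c\circ e_b$ on $X_a\cap X_b$. But $a$ and $b$ give opposite
    answers to a test occurring in $r$. This contradicts \eqref{split}.
  \end{proof}

  By OCA, $E=\bigcup_nH_n$ with each $H_n$ being $M_1$-homogeneous. For
  $n<\omega$ and a finite sequence $s$, let $\cJ_{n,s}$ consist of the infinite
  $a\in\cI$ such that $\set{r\in E_a}{s\subseteq r}$ is nonempty and is contained
  in $\overline{H_n}$. By the Baire category theorem in $E_a$, every infinite
  $a\in\cI$ belongs to one of these countably many sets.

  Let $a,b\in\cJ_{n,s}$, and let $j$ be the length of $s$. Suppose that
  $e_a[D(a,b)]$ meets $2^{j+2}$ blocks. For each of these blocks $Y_m$ choose
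  $x\in Q$ in the open set $D(a,b)\cap e_a^{-1}(Y_m)$, and choose small disjoint
  compact-open neighborhoods $V_0$ of $e_a(x)$ and $V_1$ of $e_b(x)$. This gives
  a $j$-test $\tau$ to which $a$ answers $0$ and $b$ answers $1$. Then $H_n$
  contains extensions of both $s^\frown(\tau,0)$ and $s^\frown(\tau,1)$, and
  these form a pair in $M_0$, a contradiction. Hence $\cJ_{n,s}$ is uniformly
  coherent.
\end{proof}

What remains is the step carried out in \cite{DFV,Fa:Biba} by ``Biba's trick''.
Here a limit along an ultrafilter suffices.

\begin{proof}[Proof of Theorem~\ref{global}]
  By Lemmas~\ref{nonmeager} and~\ref{coherent}, some nonmeager $\cJ\subseteq\cI$
  is uniformly coherent, say with bound $N$. The closure of $\cJ$ has nonempty
  interior, so there is a sequence $b_k\in\cJ$ converging to a cofinite set $b$.
  Fix a nonprincipal ultrafilter $\cU$ on $\omega$, and define a continuous
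  $e:X\to Y$ block by block. If $e_{b_k}\rs X_n$ is defined and equal to one and
  the same map for $\cU$-almost all $k$, let $e\rs X_n$ be that map. Otherwise
  let $e\rs X_n$ be any constant map.

  \begin{claim}
    If $a\in\cJ$, then $e\rs X_n=e_a\rs X_n$ for all but finitely many $n\in a$.
  \end{claim}

  \begin{proof}
    Suppose not. Since $e_a$ is proper, we can choose $n_1,\dots,n_N\in a\cap b$
    at which equality fails, so that no block of $Y$ meets two of the compact
    sets $e_a[X_{n_i}]$. By the definition of $e$, for each $i$ and $\cU$-almost
    all $k$ we have $n_i\in b_k$ and $e_{b_k}\rs X_{n_i}\neq e_a\rs X_{n_i}$. So
    for some $k$ the set $D(a,b_k)$ meets every $X_{n_i}$. Then $e_a[D(a,b_k)]$
    meets at least $N$ blocks, contrary to the choice of $N$.
  \end{proof}

  Let $A\in\cC(Y)$, and let $d$ be the set of $n$ such that $X_n$ meets
  $e^{-1}(A)\sd F(A)$. By the claim and \eqref{correct}, $d\cap a$ is finite for
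  every $a\in\cJ$. The sets almost disjoint from a given infinite set form a
  meager family, so $d$ is finite. Thus $A\mapsto e^{-1}(A)$ lifts $\varphi$, and
  $\varphi$ is trivial by Lemma~\ref{pointmap}.
\end{proof}

\end{document}
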